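\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\MM}{{\mathcal M}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}
\title{A universal Higgs bundle moduli space beyond Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hitchin's construction of the universal Higgs bundle moduli space uses the quadratic Hamiltonians of the integrable system, which move the curve in Teichm\"uller space. We extend it to all holomorphic functions on the moduli space. A nonlinear constraint on the Higgs field produces families of hyperk\"ahler metrics, with a symplectic connection satisfying Higgs-type equations and an integrable complex structure on the total space. This answers Hitchin's question of whether the corresponding first order deformations can be integrated. For a Hamiltonian $\int\mu\tr\Phi^k$ with $k\ge3$, the deformation at time $t$ is defined up to energy of order $t^{-2/(k-2)}$. We show that this order is optimal, and that no family with the same properties exists in that direction on the whole character variety.
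\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $C$ be a compact Riemann surface of genus at least two and let $\MM_B$ be the moduli space of irreducible representations of $\pi_1(C)$ in $GL(n,\C)$, $n\ge2$. Nonabelian Hodge theory identifies $\MM_B$ with the space $\MM_{Dol}$ of stable Higgs bundles and gives it a hyperk\"ahler metric. Two of the K\"ahler forms, $\omega_1$ and $\omega_3$, are topological. The third is $\omega_2=-dd^cf$, where $-f$ is the energy of a harmonic map.

Hitchin \cite{Hit} has shown that $f$ governs the whole family of these spaces over Teichm\"uller space. Its derivative along the base is the real part of a 1-form $\varphi$ whose coefficients are the quadratic Hamiltonians of the integrable system. The symplectic connection $\nabla=d_B-\frac12\Imag\varphi$ satisfies, in our normalization,
\begin{equation}\label{higgs}
d_\nabla\varphi=0,\qquad\{\varphi,\varphi\}=0,\qquad F_\nabla+\frac1{16}\{\varphi,\bar\varphi\}=0,
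\end{equation}
and its horizontal spaces make the total space a complex manifold. He also observed that every holomorphic function $h$ of the integrable system gives a first order deformation
\begin{equation}\label{first}
\dot\omega_1=\dot\omega_3=0,\qquad\dot\omega_2=-dd^c\Real h
\end{equation}
of the hyperk\"ahler structure, and asked whether all of these can be integrated \cite[Remark 1]{Hit}.

Our main result, Theorem \ref{main}, extends his construction to all these directions. We keep the Higgs bundle equations but let $\Phi$ have a $(0,1)$-part, given in the simplest case by
$$\Phi^{0,1}=\mu_1+\mu_2\Phi^{1,0}+\dots+\mu_n(\Phi^{1,0})^{n-1}.$$
The base $B$ now has the dimension of the Hitchin base and contains a chart $B_2$ of Teichm\"uller space. On an explicit neighbourhood $\XX$ of $\MM_B\times B_2$ in $\MM_B\times B$ the fibres are hyperk\"ahler, the equations (\ref{higgs}) hold and the almost complex structure is integrable. Over $B_2$ this is Hitchin's theorem, but on the central fibre $\varphi$ is now the full Hitchin map. The circle action moves the new base, so we do not average over it. We use instead a bound on the rank of a 2-form on $\XX$.

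The answer to the question is then positive for every holomorphic $h$, polynomial or not (Theorem \ref{integrate}). On each set of bounded energy, (\ref{first}) integrates with $\omega_1,\omega_3$ fixed. If these two forms may change near infinity, it integrates on all of $\MM_B$. Moreover every deformation of the metric through holomorphic Hamiltonians agrees to any given order with one of ours (Proposition \ref{universal}).

One would like to have $\XX=\MM_B\times B$, as over Teichm\"uller space. For $n\ge3$ this is impossible, by any construction. The Hamiltonian $\sum_{k\le n}\int_C\mu_k\tr\Phi^k$ is tangent to such a global family if and only if its terms with $k\ge3$ vanish (Theorem \ref{rigid}). No completeness or growth hypothesis is needed. For a single term of degree $k\ge3$ our family reaches energy $R$ for a time of order $R^{1-k/2}$, and this order is sharp (Theorem \ref{sharp}). For arbitrary holomorphic $h$ we obtain a necessary condition for global existence, but not a complete classification.

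Universal moduli spaces have also been studied by Simpson \cite{Sim94}, by Collier, Toulisse and Wentworth \cite{Col}, and in \cite{Al,Cao,LS}. In all these works the parameter is the complex structure of the underlying curve or variety. The ansatz for $\Phi^{0,1}$ comes from the higher complex structures of Fock and Thomas \cite{FT,Th}. Kydonakis, Reid and Thomas \cite{KRT} solve related equations, with $\Phi$ principal nilpotent, near the Fuchsian locus. Similar nonlinear energies occur in Hull's $W$-geometry \cite{Hull}. The model for our metrics is the hyperk\"ahler metric attached to a complex Lagrangian submanifold \cite{CFG,Hit99}, and our use of the real Monge--Amp\`ere equation in the last section follows an idea of Baues and Cort\'es \cite{BC}.

\section{The function $f$}
\subsection{Basic properties}

Fix a conformal metric on $C$ and a trivial Hermitian bundle $E$ of rank $n$. For 1-forms with values in $\End E$ put
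$$\langle\alpha,\beta\rangle=\int_C\tr\alpha\wedge\beta .$$
This skew form is real on two Hermitian or two skew-Hermitian forms, and imaginary on a mixed pair. The space $\MM_B$ is a connected complex manifold of dimension $2N$, with complex structure $J$, and we put $d^cw=-dw\circ J$. Its tangent space at a flat connection $D$ is the first cohomology of $d_D$. There $\langle\,,\rangle$ induces the Goldman form, which we write as $-\omega_1+i\omega_3$.

Write $D=d_A+\phi$ with $A$ unitary and $\phi$ Hermitian. Each point of $\MM_B$ has a representative with $d_A{\ast}\phi=0$, unique up to unitary gauge transformations \cite{Cor}, and $\Phi=\phi^{1,0}$ is its Higgs field. Put
$$f_0=-\|\Phi\|^2=-i\langle\Phi,\Phi^*\rangle,\qquad\MM(R)=\{x\in\MM_B:-f_0(x)<R\}.$$
Then $\omega_1,-dd^cf_0,\omega_3$ are the K\"ahler forms of a hyperk\"ahler metric with complex structures $I,J,K$, and $(\MM_B,I)=\MM_{Dol}$ \cite{Hit87}.

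We call a real function $f$ on an open subset of $\MM_B$ a \emph{potential} if $\omega_1$, $\omega_2=-dd^cf$, $\omega_3$ are the K\"ahler forms of a hyperk\"ahler metric. A potential determines $I$ and the $I$-holomorphic symplectic form $\omega^c=\omega_2+i\omega_3$. A smooth family of potentials over a complex manifold $B$ is \emph{transversal} if the coefficients of $2\partial_Bf$ are $I$-holomorphic on each fibre. A family over a real interval is transversal if $\partial_tf$ is $I$-pluriharmonic on each fibre. Thus a transversal family is one whose variation has the form (\ref{first}) at every point of the base, at least locally.

\subsection{The deformed equations}

Choose smooth forms $m_j\in\Omega^{0,1}(C,K_C^{1-k_j})$ with $k_j\ge1$, and for $a\in\Omega^{1,0}(C,\End E)$ define
$$u_j(a)=\frac{4i}{k_j}\langle a,m_ja^{k_j-1}\rangle .$$
We scale the $m_j$ so that $|u_j(a)|\le\frac12\sup|a|^{k_j}$. This section allows any finite list of $m_j$ and any rank $n\ge1$. Our standard choice, however, is to let them represent a basis of $\bigoplus_{k=1}^nH^1(C,K_C^{1-k})$. By Serre duality $u=(u_1,\dots,u_N)$, evaluated on Higgs fields, is then the Hitchin map.

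An entire function $H$ of the $u_j$ defines a function $P(a)=H(u(a))$ and a $(0,1)$-form
$$\nu(a)=\sum_j\partial_jH(u(a))\,m_ja^{k_j-1},\qquad dP(\dot a)=4i\langle\dot a,\nu(a)\rangle .$$
The equations that we study are
\begin{equation}\label{eq}
\Phi=a+\nu(a),\qquad d_A\Phi=0,\qquad F_A+\Phi\wedge\Phi^*+\Phi^*\wedge\Phi=0 .
\end{equation}
The first confines $\Phi$ to a complex Lagrangian, the graph of $dP$. Since $\nu$ commutes with $a$ it implies $\Phi\wedge\Phi=0$. The other two therefore say that
$$D_\lambda=d_A+\lambda^{-1}\Phi+\lambda\Phi^*$$
is flat for all $\lambda\in\C^*$. If $\Phi=(\phi+i\psi)/2$ with $\phi,\psi$ Hermitian, they are also equivalent to the flatness of $D=D_1=d_A+\phi$ together with $d_A\psi=0$. For $H=0$ we have $\psi=\ast\phi$ and recover the usual equations.

\subsection{Variation of $f$}

For a solution of (\ref{eq}) define
$$S=\langle a,\nu\rangle+\frac i2P,\qquad f=2\Imag S-\frac12\langle\phi,\psi\rangle=2\Imag S-\|a\|^2+\|\nu\|^2 .$$
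Now let $H_b$ depend holomorphically on a point $b$ of a complex manifold $B$, and consider a smooth family of solutions in which $b$ may vary. Write $\delta$ for the derivative of a field with respect to the parameters, and set
$$\varphi=(\partial_BH_b)(u(a)).$$
This is a $(1,0)$-form along $B$. We have $dP=4i\langle\delta a,\nu\rangle+\varphi$, and hence
\begin{equation}\label{lag}
\langle\Phi,\delta\Phi\rangle=d\langle a,\nu\rangle-2\langle\delta a,\nu\rangle=dS-\frac i2\varphi .
\end{equation}
The imaginary part of the left side is $\frac14d\langle\phi,\psi\rangle-\frac12\langle\delta\phi,\psi\rangle$, so
\begin{equation}\label{df}
df=-\langle\delta\phi,\psi\rangle+\Real\varphi .
\end{equation}

The Hermitian part of a coboundary $d_D\xi$ is $[\phi,\xi_1]+d_A\xi_2$, where $\xi_1$ and $\xi_2$ are the skew-Hermitian and Hermitian parts of $\xi$. It pairs to zero with $\psi$, because $d_A\psi=0$ and because $\Phi\wedge\Phi=0$ gives $\phi\wedge\psi+\psi\wedge\phi=0$. So when the class of $D$ is held fixed,
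\begin{equation}\label{dB}
d_Bf=\Real\varphi,\qquad\text{that is,}\qquad\varphi=2\partial_Bf .
\end{equation}

\subsection{Existence of solutions}\label{sec:exist}

Let $\Delta_M$ be the polydisc $\{|u_j|\le M^{k_j}\}$. We consider $H$ and $M$ such that
\begin{equation}\label{small}
M\ge1/\eps,\qquad\sup_{\Delta_M}|H|<\eps M^2 ,
\end{equation}
where $\eps<1$ is to be chosen. The letter $c$ denotes positive constants depending only on $C$, $n$ and the $m_j$. If $\sup|a|\le M$, Cauchy's inequalities at $u(a)$ give $|\partial_jH|\le c\eps M^{2-k_j}$ and $|\partial_j\partial_lH|\le c\eps M^{2-k_j-k_l}$. Hence
\begin{equation}\label{bounds}
|\nu|\le c\eps M,\qquad|\nabla_A\nu|\le c\eps(|\nabla_Aa|+M),\qquad\big|f+\|a\|^2\big|\le c\eps M^2 .
\end{equation}
Also, the derivative of $a\mapsto\nu(a)$ is the sum of a bundle map of pointwise norm at most $c\eps$ and a finite rank operator of $L^2$ norm at most $c\eps$.

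In the next three lemmas $\eps$ is sufficiently small, (\ref{small}) holds, and all solutions satisfy $\sup|a|\le M$. We work with fields of class $C^{1,\alpha}$.

\begin{lemma}\label{compact}
For fixed $H$ and $M$, the solutions for $tH$, $0\le t\le1$, are smooth in a suitable gauge and form a $C^\infty$-compact set modulo unitary gauge transformations.
\end{lemma}

\begin{proof}
The curvature is bounded, so by Uhlenbeck's theorem \cite{Uh} we may take $A$ bounded in $W^{1,4}$. The equation $d_A\Phi=0$ and (\ref{bounds}) give
\begin{equation}\label{beltrami}
|\bar\partial_Aa|\le c\eps(|\nabla_Aa|+M).
\end{equation}
For small $\eps$ the derivative on the right is absorbed in the $L^4$ estimate for $\bar\partial$. So $a$ is bounded in $W^{1,4}\subset C^{1/2}$. In local Coulomb gauges, with the bounded numbers $\partial_jH(u(a))$ regarded as coefficients, (\ref{eq}) is a quasilinear first order elliptic system. Schauder estimates then bound all derivatives.
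\end{proof}

\begin{lemma}\label{open}
A solution with $D$ irreducible persists under small changes of $H$ and of $x=[D]\in\MM_B$. The nearby solution is unique up to unitary gauge transformations and depends smoothly on the parameters.
\end{lemma}

\begin{proof}
We have $\phi^{1,0}=a+\nu(a)^*$. The derivative of this map of $a$ is an invertible bundle map plus a finite rank operator, and it is injective by the $L^2$ bound. It is therefore invertible on $C^{1,\alpha}$. So locally $a$, and hence $\psi=\Psi(\phi)$, is a smooth function of $\phi$. The derivative $\Psi'$ differs from $\ast$ by a bundle map and a finite rank operator, both of norm at most $c\eps$.

Modulo unitary transformations, the nearby connections in the class of $D$ are $e^{-s}De^s$ with $s$ Hermitian and $\int_C\tr s=0$. To first order $\dot A=[\phi,s]$ and $\dot\phi=d_As$, so the linearization of $d_A\psi$ is
$$Ls=d_A\Psi'(d_As)+[\phi,s]\wedge\psi+\psi\wedge[\phi,s].$$
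Gauge equivariance of $\Psi$ gives $[\psi,is]=\Psi'[\phi,is]$. Therefore
$$-\int_C\tr(sLs)=\langle d_As,\Psi'd_As\rangle+\langle[\phi,is],\Psi'[\phi,is]\rangle\ge\frac12\|d_Ds\|^2 .$$
Up to finite rank $L$ is strongly elliptic, so it has index zero. Since $D$ is irreducible, its kernel consists of the constant scalars. Thus $L$ maps our space of $s\in C^{2,\alpha}$ isomorphically onto the Hermitian $C^{0,\alpha}$ 2-forms whose trace has integral zero. This is where $d_A\psi$ takes its values. Now apply the implicit function theorem to a local smooth family of representatives $D(x)$.
\end{proof}

\begin{lemma}\label{apriori}
Given $c_1$, if $\eps$ is small enough then $\|a\|^2\le c_1\eps M^2$ implies $\sup|a|<M/2$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of solutions with $\eps\to0$, hence $M\to\infty$, for which $\|a\|/M\to0$ and $\sup|a|\ge M/2$.

Put $q_k=\tr(a/M)^k$ and $q=(q_1,\dots,q_n)$. These are bounded, and every $q_l$ is a polynomial in $q$. In a local coordinate $d_A\Phi=0$ gives
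$$\partial_{\bar z}\tr a^k=k\tr(a^{k-1}\nabla_z\nu).$$
Since $\nu$ is a polynomial in $a$ with scalar coefficients, the right side is a linear combination of the $\tr a^l$ and the $\partial_z\tr a^l$. The bounds on $\partial_jH$ give $|\bar\partial q|\le c\eps(|\nabla q|+1)$. So $q$ is bounded in $W^{1,4}$ and is equicontinuous. As $q\to0$ in $L^1$, it tends to zero uniformly.

Now dilate lengths by $M$ about a point where $|a|\ge M/2$. In the new metric $|a|\le1$, the curvature is bounded, $\nu\to0$, and (\ref{beltrami}) holds with $1$ in place of $M$. Apply the $W^{1,4}$ estimates of Lemma \ref{compact} locally. On a disc of any fixed radius $\rho$, a subsequence converges, uniformly and weakly in $W^{1,4}$, to a solution of the ordinary Higgs bundle equations for the flat metric. Its Higgs field is nilpotent and $|a(0)|\ge1/2$.

As in Simpson's estimate \cite{Sim90}, a nilpotent Higgs field satisfies
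$$\partial_z\partial_{\bar z}\log|a|^2\ge c\,|[a,a^*]|^2/|a|^2\ge c|a|^2$$
where $a\ne0$. Ahlfors' lemma gives $|a(0)|\le c/\rho$, a contradiction for large $\rho$.
\end{proof}

\begin{theorem}\label{exist}
There is $\eps>0$, depending only on $C$, $n$ and the $m_j$, with the following property. If (\ref{small}) holds and $x\in\MM(\eps M^2)$, there is a continuous path of solutions of (\ref{eq}) for $tH$, $0\le t\le1$, with $[D]=x$. It is unique up to gauge, and it depends smoothly on $x$ and on any parameters in $H$.
\end{theorem}

\begin{proof}
At $t=0$ we have the harmonic solution, with $\|a\|^2<\eps M^2$. Lemma \ref{apriori}, applied with $H=0$ and $\max(M,\sup|a|)$ in place of $M$, shows that $\sup|a|<M/2$.

Continue the solution by Lemma \ref{open}. While $\sup|a|\le M$, equation (\ref{dB}) gives $|\partial_tf|\le|H(u(a))|<\eps M^2$. Then (\ref{bounds}) gives $\|a\|^2\le c_1\eps M^2$ with $c_1$ independent of $\eps$. By Lemma \ref{apriori}, $\sup|a|$ stays below $M/2$.

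At the end of any interval of existence Lemma \ref{compact} provides a limiting solution. Its holonomy has the same character as the irreducible representation $x$, and so is conjugate to $x$. Lemma \ref{open} continues the path past the limit. It also gives uniqueness and smooth dependence.
\end{proof}

For a holomorphic family $H_b$ we now define
$$\XX=\{(x,b)\in\MM_B\times B:\ H_b\text{ satisfies (\ref{small}) and }x\in\MM(\eps M^2)\text{ for some }M\}.$$
This set is open. The solutions at $t=1$ define a smooth function $f$ and a smooth 1-form $\varphi$ on it.

\subsection{The hyperk\"ahler metric}

Define a complex 2-form on the total space $\XX$ by
$$\Omega_\lambda(U,U')=\langle UD_\lambda,U'D_\lambda\rangle .$$
Near a given point, and for $\lambda$ close to $1$, the connection $D_\lambda$ is irreducible and $\Omega_\lambda$ is the pull-back of the Goldman form by the map $[D_\lambda]$. It is then closed and of rank at most $2N$. As it is a Laurent polynomial in $\lambda$, we have for all $\lambda\neq0$
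\begin{equation}\label{rank}
d\Omega_\lambda=0,\qquad\Omega_\lambda^{N+1}=0 .
\end{equation}
The coefficient of $\lambda^{-2}$ is $\frac12d\langle\Phi,\delta\Phi\rangle$. So by (\ref{lag})
\begin{equation}\label{expand}
\Omega_\lambda=-\frac i4\lambda^{-2}d\varphi+\frac12\lambda^{-1}\Xi+\Omega^0-\frac12\lambda\bar\Xi+\frac i4\lambda^2d\bar\varphi,
\end{equation}
where $\Omega^0$ is real and $\Xi(U,U')=2\langle UA,U'\Phi\rangle+2\langle U\Phi,U'A\rangle$. At $\lambda=1$ the form is $-\omega_1+i\omega_3$, pulled back by the projection to $\MM_B$.

\begin{proposition}\label{hk}
The function $f$ is a transversal family of potentials. The coefficients of $\varphi$ Poisson commute with respect to $\omega^c$.
\end{proposition}

\begin{proof}
On a fibre $d\varphi$ vanishes, so putting $\lambda=1$ gives $\Omega^0=-\omega_1$ and $\Imag\Xi=\omega_3$ there. For a vertical vector $U$, the derivative $(JU)D$ differs from $i\,UD$ by a coboundary, and the Hermitian part of $i\,UD$ is $i\,UA$. So (\ref{df}) gives $df\circ J=i\langle\psi,\delta A\rangle$, and
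$$\omega_2(U,U')=-dd^cf(U,U')=i\langle U\psi,U'A\rangle+i\langle UA,U'\psi\rangle=\Real\Xi(U,U').$$
Thus on a fibre $\Xi=\omega^c$ and
$$\Omega_\lambda=-\omega_1+y\omega_2+z\omega_3,\qquad y=\frac{\lambda^{-1}-\lambda}2,\quad z=\frac{i(\lambda^{-1}+\lambda)}2,\quad y^2+z^2=-1 .$$

Suppose first that $g=\omega_2(\cdot,J\cdot)$ is positive definite at a point. Define skew-adjoint $I,K$ by $\omega_1=g(I\cdot,\cdot)$ and $\omega_3=g(K\cdot,\cdot)$. Since $\omega_3+i\omega_1$ has type $(2,0)$ for $J$, we have $K=IJ=-JI$. The endomorphism $Q=-I+yJ+zK$ representing $\Omega_\lambda$ then satisfies
$$Q^2=-y^2(I^2+1).$$
It preserves the eigenspaces of $I^2$. On $\ker(I^2+1)$ it is a nonzero null complex quaternion and has half rank. For $y\ne0$ it is invertible on the other eigenspaces. By (\ref{rank}) its total rank is at most half, so $I^2=-1$. In particular $\omega_2^{2N}=\omega_1^{2N}$.

Apply this along the path $tH_b$. Positivity holds at $t=0$ and is an open condition. By the last identity it is also closed, so it holds at $t=1$. The three forms are closed, and so the metric is hyperk\"ahler by \cite[Lemma 6.8]{Hit87}.

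Finally write $\varphi=\sum h_j\,db_j$ in holomorphic coordinates on $B$. Contract $\Omega_\lambda^{N+1}=0$ with $\partial/\partial b_j$ and restrict to a fibre. The most singular term in $\lambda$ gives $(\omega^c)^N\wedge dh_j=0$, so $h_j$ is $I$-holomorphic. Contracting with two such vectors gives $(\omega^c)^{N-1}\wedge dh_j\wedge dh_l=0$, so $h_j$ and $h_l$ commute.
\end{proof}

\section{The symplectic connection}

Define Hamiltonian vector fields on the fibres by $i_{X_w}\omega_1=-dw$, and put $\{w,w'\}=X_ww'$. A 1-form $\eta=\sum\eta_jdy_j$ along $B$, with coefficients which are real functions on $\XX$, defines a connection $d_B+\eta$. Its horizontal lifts are $\partial_j+X_{\eta_j}$, and its curvature $d_B\eta+\frac12\{\eta,\eta\}$ has components
$$F_{jl}=\partial_j\eta_l-\partial_l\eta_j+\{\eta_j,\eta_l\}.$$
The horizontal lifts are orthogonal to the fibres for the 2-form $\omega_1-d\eta$, and the value of this form on two of them is $-F_{jl}$. So the curvature vanishes exactly when $\omega_1-d\eta$ has rank $4N$.

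With $\gamma=\Imag\varphi$ we define, following \cite{Hit},
$$\nabla=d_B-\frac12\gamma,\qquad\nabla_\theta=\nabla-\frac i4(e^{2i\theta}\varphi-e^{-2i\theta}\bar\varphi).$$
Some signs and constants below differ from those in \cite{Hit} because of our conventions.

\begin{proposition}\label{flat}
The connections $\nabla_\theta$ are flat, and the equations (\ref{higgs}) hold.
\end{proposition}

\begin{proof}
For $\lambda=e^{-i\theta}$ the odd terms of (\ref{expand}) are imaginary, and
$$\Real\Omega_\lambda=\Omega^0+\frac12d\Imag(e^{2i\theta}\varphi).$$
At $\theta=0$ this gives $\Omega^0=-\omega_1-\frac12d\gamma$. Hence $-\Real\Omega_\lambda=\omega_1-d\eta_\theta$, where $\nabla_\theta=d_B+\eta_\theta$. By (\ref{rank}) this form has rank at most $4N$, so $\nabla_\theta$ is flat. The coefficients of $e^{2i\theta}$, $e^{4i\theta}$ and $1$ in its curvature give the three equations.
\end{proof}

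\section{$\XX$ as a complex manifold}

Give $\XX$ the almost complex structure which is $I$ on the fibres and is lifted from $B$ on the horizontal spaces of $\nabla$. If $\varphi=\sum h_j\,db_j$, its $(0,1)$-vectors are spanned by the vertical ones, which form the kernel of $\omega^c$, and the fields
$$\nabla_{\bar j}=\frac{\partial}{\partial\bar b_j}-\frac i4X_{\bar h_j}.$$
The following computation is Hitchin's. We record that it needs only transversality.

\begin{lemma}\label{preserve}
For any transversal family over a complex base, with $\varphi=2\partial_Bf$, the fields $\nabla_{\bar j}$ preserve the fibrewise form $\omega^c$.
\end{lemma}

\begin{proof}
Since $X_w=I\operatorname{grad}w$, we have $i_{X_w}\omega_2=dw\circ K$ and $i_{X_w}\omega_3=d^cw$. If $w$ is antiholomorphic then $dw\circ K=id^cw$, so $i_{X_w}\omega^c=2id^cw$. The Lie derivative of $\omega^c$ along $-\frac i4X_{\bar h_j}$ is therefore $\frac12dd^c\bar h_j$. This cancels $\partial\omega^c/\partial\bar b_j=-\frac12dd^c\bar h_j$.
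\end{proof}

\begin{theorem}\label{main}
Let $H_b$ be any holomorphic family of entire functions. Then $f$ is a transversal family of potentials on $\XX$, the equations (\ref{higgs}) hold, and the almost complex structure on $\XX$ is integrable. Moreover:
\begin{itemize}
\item the projection to $B$ and the 1-form $\varphi$ are holomorphic;
\item the inverse of $\omega^c$ is a holomorphic Poisson tensor, for which the coefficients of $\varphi$ commute;
\item $\omega_1+\frac12d\gamma$ is a closed $(1,1)$-form extending the K\"ahler forms of the fibres.
\end{itemize}
\end{theorem}

\begin{proof}
The first two assertions are Propositions \ref{hk} and \ref{flat}. The vertical $(0,1)$-fields are closed under brackets because $I$ is integrable. By Lemma \ref{preserve} they are preserved by the $\nabla_{\bar j}$. By (\ref{higgs}) the curvature $F_\nabla$ has type $(1,1)$, so the $\nabla_{\bar j}$ commute with each other. This proves integrability.

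The projection is holomorphic by construction. The $(1,1)$-part of $d_\nabla\varphi=0$ says that $\nabla_{\bar j}h_l=0$, so each $h_l$ is holomorphic on $\XX$. Lemma \ref{preserve} says that $\omega^c$ is a holomorphic relative 2-form, and the commutation is in Proposition \ref{hk}. Finally $\omega_1+\frac12d\gamma$ is $\omega_1$ vertically, is $-F_\nabla$ horizontally, and has no mixed part.
\end{proof}

The basic example uses the standard choice of the $m_j$, with
$$B=\C^N,\qquad H_b=\sum_jb_ju_j .$$
Then $\nu=\sum_k\mu_ka^{k-1}$, where $\mu_k=\sum_{k_j=k}b_jm_j$. For each $M\ge1/\eps$,
$$\XX\supset\MM(\eps M^2)\times\Big\{b:\sum_j|b_j|M^{k_j-2}<\eps\Big\}.$$
Over $b=0$ the form $\varphi=\sum u_j\,db_j$ is the Hitchin map.

Let $B_2$ be a small neighbourhood of $0$ in the subspace where only $\mu_2$ is nonzero. It is a chart of Teichm\"uller space centred at $C$, and $\XX$ contains all of $\MM_B\times B_2$. Over $B_2$ the constraint says that $\Phi$ has type $(1,0)$ for the complex structure with Beltrami differential $\mu_2$. Also $S=0$ there, so $f$ is the usual function for that curve. Since $C$ is arbitrary, Theorem \ref{main} contains the construction of \cite{Hit}.

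\section{Applications}
\subsection{Integrating the first order deformations}

From now on the $m_j$ are the standard choice, unless otherwise stated.

\begin{lemma}\label{pluri}
Every real pluriharmonic function on $\MM_{Dol}$ is $\Real H(u)$, and every holomorphic function is $H(u)$, for some entire $H$.
\end{lemma}

\begin{proof}
Over a dense open set the Hitchin map has compact connected fibres consisting of stable Higgs bundles \cite{BNR}, and the function is constant on these. The Hitchin section \cite{Hit92} is a holomorphic right inverse $\C^N\to\MM_{Dol}$ of $u$, and restriction to it defines $H$. The identity then holds on a dense set, and so everywhere.
\end{proof}

\begin{theorem}\label{integrate}
Let $h$ be any holomorphic function on $\MM_{Dol}$.

(i) For every $R\ge1$ there is a transversal family $f_t$ on $\MM(R)$, over a disc $|t|<t_R$, which starts at $f_0$ and has first variation (\ref{first}) in the real direction. If $h$ is a polynomial of degree $k$ in $\Phi$, one may take $t_R=c_hR^{1-k/2}$ with $c_h>0$ independent of $R$.

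(ii) There is a smooth one-parameter family of hyperk\"ahler structures on the whole manifold $\MM_B$ which starts at the usual one and has first variation (\ref{first}). On each compact set it agrees with (i) for small $t$.
\end{theorem}

\begin{proof}
Write $h=H(u)$ and apply Theorem \ref{main} to the family $tH$. With $M=R^{1/2}/\eps$ we have $\MM(R)\subset\MM(\eps M^2)$, and (\ref{small}) holds when $|t|\sup_{\Delta_M}|H|<\eps M^2$. For a polynomial of degree $k$ the supremum is $O(M^k)$. Together with (\ref{dB}) this proves (i).

Being a smooth algebraic variety, $\MM_B$ is the interior of a compact manifold with boundary. So it has a proper function $r$, bounded below, such that $\{r\ge0\}$ is a product $\Sigma\times[0,\infty)$. The set $\XX$ is a neighbourhood of $\MM_B\times\{0\}$. Hence for small real $t\ne0$ we can choose a smooth function $r_t>0$ which tends to infinity as $t\to0$, so slowly that $\{r<r_t+1\}\times\{t\}\subset\XX$.

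Compressing the second factor gives diffeomorphisms from $\MM_B$ onto $\{r<r_t+1\}$ which fix $\{r\le r_t\}$ and depend smoothly on $t$. Pull back the structures of (i) by them. On any compact set they are the identity for small $t$, so the resulting family is smooth at $t=0$.
\end{proof}

In (ii) the forms $\omega_1,\omega_3$ change near infinity, and no completeness is asserted. Section \ref{sec:global} shows that (i) cannot in general be made global.

\subsection{Universality}

\begin{proposition}\label{universal}
Let $f_t$ be a smooth transversal family over an interval, starting at $f_0$ and defined on a neighbourhood of $\MM_B\times\{0\}$. There are entire functions $H_1,H_2,\dots$ such that, for every $m$, $f_t$ agrees up to $O(t^{m+1})$ with the family defined by $tH_1+\dots+t^mH_m$.
\end{proposition}

\begin{proof}
Suppose that $H_1,\dots,H_{m-1}$ have been found. Let $f'_t$ be their family, so that $f_t-f'_t=t^mw+O(t^{m+1})$. The complex structures satisfy $I_t-I'_t=O(t^m)$. Subtracting the two transversality conditions gives
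$$0=d(d\dot f_t\circ I_t)-d(d\dot f'_t\circ I'_t)=mt^{m-1}d(dw\circ I_0)+O(t^m).$$
By Lemma \ref{pluri}, $w=\Real H_m(u)$ for an entire $H_m$. By (\ref{dB}), adding $t^mH_m$ to the generating function changes $f'_t$ by $t^mw+O(t^{m+1})$.
\end{proof}

\section{Global aspects}\label{sec:global}
\subsection{Induced representations}

Fix a connected unramified cyclic cover $p:\tilde C\to C$ of degree $n$. It is defined by a flat unitary line bundle of order $n$, and tensoring with this bundle is an automorphism $\sigma$ of $\MM_B$ preserving $\omega_1$ and $\omega_3$. Write
$$\Hom(\pi_1(\tilde C),\C^*)=T\times V,$$
where $T$ is the torus of unitary characters and $V=H^1(\tilde C,\R)$.

Let $Y\subset T\times V$ consist of the characters $\chi$ with trivial stabilizer in the deck group. Its complement is a proper complex subvariety. It contains $\{\tau_0\}\times V$ for generic $\tau_0\in T$. For $\chi\in Y$ the direct image $p_*\chi$ is irreducible and fixed by $\sigma$, and the part of $\End p_*\chi$ fixed by $\sigma$ is $p_*\C$. So $p_*$ is a local isomorphism from $Y$ to the fixed locus of $\sigma$. It pulls back the Goldman form to a translation invariant form. The Higgs field at $(\tau,v)$ is $p_*\alpha$, where $\alpha$ is the $(1,0)$-part of the harmonic representative of $v$. We identify $V$ with $H^0(\tilde C,K_{\tilde C})$ in this way.

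Suppose that a $\sigma$-invariant potential restricts on $Y$ to a function $F(v)$ of $v$ alone. The fixed locus of $\sigma$ is then a hyperk\"ahler submanifold, so the top powers of $\omega_1$ and $\omega_2$ agree on it. Since $dd^cF$ is the Hessian of $F$, this says that
\begin{equation}\label{MA}
-F\text{ is strictly convex and }\det\operatorname{Hess}F\text{ is a fixed nonzero constant.}
\end{equation}
By the theorem of J\"orgens, Calabi and Pogorelov \cite{Pog}, a smooth solution of (\ref{MA}) on all of $V$ is a quadratic polynomial.

\begin{lemma}\label{sym}
The potentials of Theorem \ref{exist} are $\sigma$-invariant. For $v$ in a bounded set and $H$ sufficiently small, their restrictions to $Y$ depend only on $v$.
\end{lemma}

\begin{proof}
Tensoring with a flat unitary line bundle preserves (\ref{eq}) and $f$, so the first claim follows from uniqueness. For the second, apply Theorem \ref{exist} in rank one on $\tilde C$, using the forms $p^*m_j$. The direct image of the resulting path solves (\ref{eq}) on $C$ with the same value of $f$. By uniqueness it is the path for $p_*\chi$. In rank one the equations reduce to $F_A=0$ and
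\begin{equation}\label{abelian}
\Phi=a+\nu(a),\qquad d\Phi=0,\qquad[\Phi+\bar\Phi]=v .
\end{equation}
Neither (\ref{abelian}) nor $f$ involves $A$, so $f$ is independent of $\tau$.
\end{proof}

\begin{lemma}\label{noether}
Let $n\ge3$, $k\ge1$, and let $\mu$ represent a nonzero class in $H^1(C,K_C^{1-k})$. Then $\int_C\mu\tr\Phi^k$ restricts to a nonzero homogeneous polynomial of degree $k$ on $V$.
\end{lemma}

\begin{proof}
The curve $\tilde C$ is not hyperelliptic. If it were, a generator of the deck group would descend to the projective line and fix a point there. Its square would then fix a point of $\tilde C$, which is impossible for $n\ge3$.

By Max Noether's theorem \cite{ACGH} and polarization, the powers $\alpha^k$ therefore span $H^0(\tilde C,K_{\tilde C}^k)$. This space contains the pull-back of $H^0(C,K_C^k)$, on which $p^*\mu$ is a nonzero linear form. The restriction in question is $\int_{\tilde C}p^*\mu\,\alpha^k$.
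\end{proof}

\subsection{Families on the whole character variety}

By a \emph{global family} we mean a transversal family which starts at $f_0$ and is defined on all of $\MM_B\times B$. Here either $B$ is a disc in $\C$, or $B$ is an interval and the family is analytic in $t$.

\begin{theorem}\label{rigid}
If a global family has first variation (\ref{first}), with $h$ holomorphic, then $\alpha\mapsto h(p_*\alpha)$ is a polynomial of degree at most two for every cover $p$ as above. The function
$$h=\sum_{k=1}^n\int_C\mu_k\tr\Phi^k$$
arises from a global family if and only if $[\mu_k]=0$ for all $k\ge3$.
\end{theorem}

\begin{proof}
We first reduce the disc to the interval. By Lemma \ref{preserve}, $\nabla_{\bar t}$ preserves the fibrewise holomorphic functions. So
$$\nabla_{\bar t}(2\partial_tf)=2\partial_t\partial_{\bar t}f-i\{\partial_{\bar t}f,\partial_tf\}$$
is holomorphic on each fibre. It is also real, and hence is a function of $t$ alone. Subtracting a function of $t$ from $f$, we may assume it is zero. Then $f$ satisfies the two equations
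$$2\partial_t\partial_{\bar t}f-i\{\partial_{\bar t}f,\partial_tf\}=0,\qquad1-(-dd^cf)^{2N}/\omega_1^{2N}=0,$$
which have real analytic coefficients.

On a covector $(\zeta,\xi)$, with $\zeta$ along the base, the symbol of the first is $\frac12|\zeta|^2+O(|\zeta||\xi|)$. That of the second is a positive multiple of $|\xi|^2$. Near any point, the first plus a large multiple of the second is therefore elliptic. Smooth solutions of analytic elliptic equations are analytic \cite{Mor}, so $f$ is analytic and we may restrict to real $t$.

By Proposition \ref{universal} and Lemma \ref{sym}, every Taylor coefficient of $f_t$ at $t=0$ is $\sigma$-invariant and restricts on $Y$ to a function of $v$. By analyticity the same holds for $f_t$. The restriction $F_t(v)=f_t(p_*(\tau_0,v))$ solves (\ref{MA}) on all of $V$, and so is quadratic for every $t$. Hence $\dot F_0$ has constant Hessian. By (\ref{first}) this is the Hessian of $\Real h(p_*\alpha)$, which proves the first assertion.

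Lemma \ref{noether} now shows that the condition on the $\mu_k$ is necessary. Conversely, $\Real\int_C\mu_1\tr\Phi$ is a linear combination of logarithms of moduli of determinants of holonomies. It is therefore $J$-pluriharmonic and does not contribute to (\ref{first}). The term with $k=2$ is integrated by a disc in Teichm\"uller space.
\end{proof}

In particular, for $n\ge3$ there is no transversal family through $f_0$ on a product $\MM_B\times B$ for which $\varphi$ is the Hitchin map on the central fibre.

\subsection{The optimal range}

\begin{theorem}\label{sharp}
Let $h=\int_C\mu\tr\Phi^k$, with $3\le k\le n$ and $[\mu]\ne0$, and let $f_t$ be the family of Theorem \ref{integrate}. There are constants $c_-,c_+>0$ such that, for all small $t>0$, $f_t$ is defined on $\MM(c_-t^{-2/(k-2)})$ but does not extend as a potential to $\MM(c_+t^{-2/(k-2)})$.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{integrate}(i). Let $F_t$ be the restriction of $f_t$ to $Y$, regarded as a germ at $v=0$. If $\Phi$ solves (\ref{abelian}) for $(t,v)$ and $\rho>0$, then $\rho\Phi$ solves it for $(\rho^{2-k}t,\rho v)$, and $f$ is multiplied by $\rho^2$. By uniqueness,
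\begin{equation}\label{scale}
F_{\rho^{2-k}t}(\rho v)=\rho^2F_t(v)
\end{equation}
whenever both times are small.

Suppose that $f_t$ extends as a potential to $\MM(R)$. The extension solves an elliptic complex Monge--Amp\`ere equation and so is analytic. The part of $Y$ with $\|\alpha\|^2<R$ is connected. By analytic continuation, the extension is $\sigma$-invariant near its image and restricts there to a function of $v$. So $F_t$ extends to a solution of (\ref{MA}) on the ball $\|\alpha\|^2<R$.

Fix a small $t_0>0$. By (\ref{scale}), $F_{t_0}$ extends to the ball $\|\alpha\|^2<R(t/t_0)^{2/(k-2)}$. If $Rt^{2/(k-2)}$ could be arbitrarily large, $F_{t_0}$ would extend to all of $V$ and so be quadratic. By (\ref{scale}) every $F_t$ would be quadratic, and so would $\dot F_0=\Real h(p_*\alpha)$. This contradicts Lemma \ref{noether}.
\end{proof}

\begin{remark}
The same submanifold shows that these deformations are not induced by diffeomorphisms. Suppose that (\ref{first}) is the Lie derivative along a vector field. That field preserves the Goldman form, so it is $J$-holomorphic. Averaging over $\sigma$ makes it tangent to $Y$. Averaging over $T$, where $v$ is generic, then makes it locally a translation, which preserves $\omega_2$. So the Hessian of $\Real h(p_*\alpha)$ vanishes. By Lemma \ref{noether} this is false if some $[\mu_k]$ with $k\ge3$ is nonzero, even after a Teichm\"uller deformation is added.
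\end{remark}

\begin{remark}
Theorem \ref{rigid} settles the global question for the linear functions on the Hitchin base. It leaves open the nonlinear functions whose terms of degree greater than two vanish on every $Y$. It also does not address complete deformations which are not transversal.
\end{remark}

\end{document}
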